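\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\MM}{\widetilde{\mathcal M}}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\PP}{\mathcal P}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\hC}{\widehat C}

\title{Betti numbers of the spaces of Morse functions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
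\maketitle

\begin{abstract}
Let $M$ be a compact connected orientable surface of any genus, and let $F$ be the space of Morse functions on $M$ that have $q\ge2$ saddles and have their local extrema at prescribed points. We determine all rational Betti numbers of $F$. The number $\beta_j(F)$ equals $\binom{q+\lfloor j/2\rfloor}{q}$ for $j\le q-2$, is infinite for $j=q-1$, and vanishes for $j\ge q$. We also identify the action of the mapping class group on the finite-dimensional homology groups. The main step is a theorem of Lefschetz type for collisions of critical points of harmonic functions over Teichm\"uller space.

\medskip\noindent
{\bf Key words:} Morse function, framed Morse function, real-normalized differential, discriminant, Lefschetz theorem.

\noindent
{\bf MSC-class:} 58E05, 58K65, 32G15, 57K20.
\end{abstract}

\section{Introduction}

This paper computes the rational homology of the space $F$ of Morse functions with fixed local extrema on a compact orientable surface. Kudryavtseva \cite{K1,K2}, building on her work with Permyakov \cite{KP}, reduced the homotopy theory of spaces of Morse functions to that of a $3q$-dimensional stratified manifold $\MM$, where $q$ is the number of saddles. She deduced that $\beta_j=0$ for $j\ge3q+2$ and obtained Morse inequalities in genus zero. The homology of $\MM$ itself was left undetermined.

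We find every Betti number of $F$ (Theorem~\ref{thm:main}). The answer depends on $q$ alone, and not on the genus. For $q=6$, for instance, the Betti numbers are
$$1,\ 1,\ 7,\ 7,\ 28,\ \infty,\ 0,\ 0,\ \dots$$
The theorem covers in particular the space of all Morse functions without interior extrema on a two-dimensional cobordism. When the extrema are allowed to move, it gives finiteness and vanishing results (Corollary~\ref{cor:mov}), but not exact values. We do not determine the torsion in the homology.

Path components of spaces of Morse functions on surfaces were found by Matveev, Zieschang and Kudryavtseva (see \cite{K3}), by Sharko \cite{Sh} and by Maksymenko \cite{M1}. Homotopy types of individual orbits were studied in \cite{M2}. Arnold \cite{A} and Vassiliev \cite{V} computed the homology of spaces of functions with moderate singularities, where non-Morse critical points are allowed. Framed Morse functions correspond to the real-normalized differentials of Grushevsky and Krichever \cite{GK} that have simple poles and simple zeros. For the related strata of holomorphic differentials, Tosteson \cite{T} and Chen and Larson \cite{CL} computed the cohomology in a stable range. For $2g-2$ simple zeros their ranges are about $g/3$ and $g/2$.

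Like \cite{T}, we use a resolution of the discriminant in the manner of Vassiliev. In \cite{T} its terms are controlled by dimension estimates for special divisors. We control them by a Lefschetz theorem (Theorem~\ref{thm:L}), and this carries the computation up to the homological dimension of $F$. The combinatorial half of its proof adapts the idea of the degree theorem of Hatcher and Vogtmann \cite{HV}, in the form given by McEwen and Zaremsky \cite{MZ}: a graph is examined layer by layer, according to the distance from a base vertex. A version of the degree theorem for ribbon graphs is in \cite{Fo}. The geometric half deals with cycles of saddle connections, which cannot be collapsed.

The paper is organized as follows. The results are stated in \S\ref{sec:results}. In \S\ref{sec:strips} we cut harmonic functions along gradient lines. In \S\ref{sec:comb} we prove a vanishing theorem for posets of such cuts. In \S\ref{sec:cycles} we treat cycles of saddle connections and prove the Lefschetz theorem. The Betti numbers are computed in \S\ref{sec:betti}.

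\section{Basic notions and statement of the main results}\label{sec:results}

\begin{Def}[the space of Morse functions]\label{def:F}
Let $M$ be a compact connected oriented surface with boundary $\partial M=\partial^-M\sqcup\partial^+M$, possibly empty. Fix disjoint sets $\mathcal C_0,\mathcal C_2\subset\operatorname{int}M$ of $p$ and $r$ points, such that $\mathcal C_0\cup\partial^-M$ and $\mathcal C_2\cup\partial^+M$ are non-empty. Morse functions on $M$ are required to be locally constant and regular along $\partial M$, to increase inwards at $\partial^-M$, and to increase outwards at $\partial^+M$.

Let $F$ be the space, with the $C^\infty$-topology, of Morse functions whose sets of interior local minima and maxima are $\mathcal C_0$ and $\mathcal C_2$. Put
$$S:=\operatorname{int}M\setminus(\mathcal C_0\cup\mathcal C_2),\qquad q:=-\chi(S),\qquad H:=H_1(S;\QQ)\cong\QQ^{q+1}.$$
Every $f\in F$ has $q$ saddles, and we assume $q\ge1$. In the notation of \cite{K1}, our space is $F_{p,0,0;0,0,q;r,0,0}(M,\partial^+M,\partial^-M)$. The ends of $S$ at $\mathcal C_0\cup\partial^-M$ are called \emph{sources}, and the others \emph{sinks}.
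\end{Def}

We write $\beta_j(X):=\dim H_j(X;\QQ)$. The mapping classes of $S$ that preserve the orientation and each of the sets $\mathcal C_0$, $\mathcal C_2$, $\partial^\pm M$ act on the homology of $F$.

\begin{Thm}\label{thm:main}
Let $F$ be the space of Definition~\ref{def:F}.

{\rm(A)} For $0\le j\le q-2$ there is an isomorphism $H_j(F;\QQ)\cong\Sym^{\lfloor j/2\rfloor}H$, equivariant under mapping classes. In particular,
$$\beta_j(F)=\binom{q+\lfloor j/2\rfloor}{q}.$$

{\rm(B)} If $q\ge2$, then $\beta_{q-1}(F)=\infty$.

{\rm(C)} $\beta_j(F)=0$ for $j\ge q$.
\end{Thm}

Let $F_{p,q,r}$ be the space of Morse functions with $p$ minima, $q$ saddles and $r$ maxima in arbitrary positions. It fibres, with fibre $F$, over the configuration space $Q$ of $p$ points of one colour and $r$ of another in $\operatorname{int}M$. The space $Q$ has finite type, and its homology with any rational local system vanishes above degree $p+r+1$. The Serre spectral sequence therefore gives the following.

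\begin{Cor}\label{cor:mov}
For $j\le q-2$ we have
$$\beta_j(F_{p,q,r})\le\sum_{i=0}^j\dim H_{j-i}\bigl(Q;\Sym^{\lfloor i/2\rfloor}H\bigr)<\infty,$$
and $\beta_j(F_{p,q,r})=0$ for $j>p+q+r$.
\end{Cor}

\begin{Def}[spaces of harmonic functions]\label{def:B}
(A) Let $\B$ be the space of pairs consisting of a point of the Teichm\"uller space of $S$, all ends being punctures, and a harmonic function $h$ on this Riemann surface with logarithmic singularities at the punctures, tending to $-\infty$ at the sources and to $+\infty$ at the sinks. The differential $\omega:=2\partial h$ has $q$ zeros, counted with multiplicity. Let $\B^\circ\subset\B$ be the open set where they are simple.

(B) Let $a=(a_1,\dots,a_n)$ be non-negative integers with sum $q$. Let $Z(a)$ be the space of points of $\B$ together with points $z_1,\dots,z_n$ of the surface, not necessarily distinct, such that $\sum a_iz_i$ is the divisor of zeros of $\omega$. We call $z_i$ a \emph{particle} of \emph{weight} $a_i$.
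\end{Def}

\begin{Thm}[Lefschetz theorem for collisions]\label{thm:L}
Let $a_1\ge0$ and $a_2,\dots,a_n\ge1$. Let $N\subset Z(a)$ be the set where $z_1$ coincides with at least one other particle. Then
$$H_j(Z(a),N;\ZZ)=0\qquad\text{for }j<n-1.$$
\end{Thm}

\section{Cutting harmonic functions along gradient lines}\label{sec:strips}

Cutting produces poles of higher order, so we first enlarge the class of surfaces.

\begin{Def}\label{def:poly}
(A) A \emph{polygonal surface} is a compact oriented surface $\Sigma$ without closed components, each of whose boundary circles is of one of three kinds: a \emph{source}; a \emph{sink}; or a circle divided into $4s$ intervals, $s\ge1$, labelled cyclically \emph{source, side, sink, side},~\dots. In the first two cases put $s=0$. Each component carries a non-empty set of weighted particles, of total weight $\frac12\#\{\text{sides}\}-\chi$.

(B) Let $\Sigma$ be connected. A point of $Z(\Sigma)$ consists of:
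\begin{itemize}
\item a compact Riemann surface with one puncture for each boundary circle of $\Sigma$;
\item a harmonic function $h$ on the punctured surface such that $\omega=2\partial h$ has a pole of order $s+1$ at each puncture;
\item positions $z_i$ of the particles such that $\sum a_iz_i$ is the divisor of zeros of $\omega$;
\item a marking.
\end{itemize}
A \emph{marking} is an isotopy class of oriented identifications of $\Sigma$ with the real oriented blow-up at the punctures. It must match the $s$ limiting directions of ascending gradient lines with the $s$ sinks, and those of descending lines with the sources. For $s=0$ we require $h\to+\infty$ at a sink and $h\to-\infty$ at a source.

(C) Unless stated otherwise, weights are positive. We also allow one \emph{pinned} particle, of weight $\ge0$. The marking must take it to a fixed interior point of $\Sigma$, and all isotopies fix that point.
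\end{Def}

Thus $Z(a)=Z(\bar S)$, where $\bar S$ is $S$ compactified by circles.

\begin{Lem}\label{lem:mfd}
Let $\Sigma$ be connected, with $n$ particles of non-negative weights.

{\rm(A)} $Z(\Sigma)$ is an oriented manifold of dimension $2n+b_1(\Sigma)-1$. Locally the sets $\{z_i=z_j\}$ form a complex hyperplane arrangement times a Euclidean space.

{\rm(B)} If $\Sigma$ is a disc, then $Z(\Sigma)\approx(\CC^n/\CC)\times\RR$, where $z_1,\dots,z_n$ are the coordinates of $\CC^n$ and $\CC$ acts by simultaneous translation.
\end{Lem}

\begin{proof}
(A) Consider differentials with prescribed orders of poles. Local coordinates on their space are the absolute periods, the relative periods between the distinct zeros, and the coefficients of the centred polynomial normal form at each zero; see \cite[Proposition~3 and the discussion after it]{KZ} and, for poles, \cite[\S3.2]{Sa}. To obtain coordinates on $Z(\Sigma)$, replace the coefficients by the positions of the particles, require the absolute periods to be imaginary, and add the constant of integration of $h$. This gives $n-1$ complex and $b_1(\Sigma)+1$ real coordinates. The marking orients the space of absolute periods.

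(B) We have $\omega=\prod(z-z_i)^{a_i}dz$ in a coordinate $z$ whose positive real axis points to a chosen sink. This coordinate is unique up to translation.
\end{proof}

We regard $\omega$ as a flat structure in which gradient lines of $h$ are \emph{vertical} and level lines are \emph{horizontal}. Vertical lines are not recurrent, since $h$ increases along them. Hence the vertical lines issuing from the particles cut the surface into finitely many infinite vertical \emph{strips} and one half-plane for each side (compare \cite[\S2.4]{HKK}). A vertical segment joining two particles is a \emph{saddle connection}. The components of the graph formed by the particles and saddle connections are called \emph{clusters}.

\begin{Def}
A \emph{decomposition} $\sigma$ of $\Sigma$ is an isotopy class of systems of disjoint arcs from sources to sinks, together with an assignment of the particles to the complementary \emph{regions}. Each arc gives two new sides, and we require that each region with its particles be a polygonal surface. A pinned particle is avoided by the arcs and is assigned to the region that contains it. We write $\sigma\le\tau$ if $\tau$ is obtained from $\sigma$ by deleting arcs. The \emph{dual graph} of $\sigma$ has the regions as vertices and the arcs as edges.
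\end{Def}

For connected $\Sigma$, additivity of the Euler characteristic gives
\begin{equation}\label{eq:b1}
b_1(\Sigma)=b_1(\text{dual graph of }\sigma)+\sum_{\text{regions }\Omega}b_1(\Omega).
\end{equation}

The strips of a point $x\in Z(\Sigma)$ define a decomposition $\sigma(x)$. Each of its regions contains exactly one cluster and retracts onto it. Distinct strips are not isotopic: the disc between them would contain a particle, would have total weight zero, and would not contain the pinned particle. Put
$$U_\sigma:=\{x\in Z(\Sigma)\mid\sigma(x)\le\sigma\}.$$

\begin{Lem}\label{lem:glue}
The set $U_\sigma$ is open, and cutting gives a homeomorphism
$$U_\sigma\approx(0,\infty)^{\{\text{\rm arcs of }\sigma\}}\times\prod_{\text{\rm regions }\Omega}Z(\Omega).$$
\end{Lem}

\begin{proof}
A gradient line that goes from a source to a sink and misses the particles persists under small deformations. So $U_\sigma$ is open. Record the width of each strip of $\sigma$, cut along its middle line, and attach a half-plane to each new side. The inverse operation replaces the two half-planes by a strip of the given width, matching the values of $h$. Both operations preserve neighbourhoods of the particles and change the periods continuously. They are therefore continuous in the coordinates of Lemma~\ref{lem:mfd}.
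\end{proof}

\begin{Not}
Until \S\ref{sec:betti}, chain complexes consist of free abelian groups and are bounded below. We write $C\ge m$ if $H_j(C)=0$ for $j<m$. Such bounds add under tensor product, and they pass from the quotients of a finite filtration to the whole complex. The shift $[j]$ raises degrees by $j$. For a functor $\Phi$ from a poset $\Q$ to chain complexes, let
$$C(\Q;\Phi):=\bigoplus_{\sigma_0<\dots<\sigma_j}\Phi(\sigma_0)[j]$$
be its homotopy colimit, with the usual differential. In all our posets the lengths of chains are bounded.
\end{Not}

\begin{Lem}\label{lem:cover}
Let $K$ be a closed subset of an oriented $d$-manifold $O$. Let $U_\sigma\subset O$, $\sigma\in\Q$, be open sets, increasing with $\sigma$. Suppose that for each $x\in K$ the set $\{\sigma\mid x\in U_\sigma\}$ has a least element. Put $\Phi(\sigma):=C_*(U_\sigma,U_\sigma\setminus K)$. Then $C(\Q;\Phi)\to C_*(O,O\setminus K)$ is a quasi-isomorphism.
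\end{Lem}

\begin{proof}
Poincar\'e duality identifies $C_*(U,U\setminus K)$ with $R\Gamma_c(U\cap K;\ZZ)[d]$, naturally in the open set $U$. The sheaves $\ZZ_{U_{\sigma_0}\cap K}$, extended by zero and summed over all chains, form a complex of sheaves on $K$. Each stalk is the chain complex of a poset with a least element. So this complex resolves $\ZZ_K$, and it remains to apply $R\Gamma_c$.
\end{proof}

\section{A vanishing theorem for posets of decompositions}\label{sec:comb}

For a simplicial complex or poset $X$, let $\hC(X)$ be its augmented chain complex, graded by the number of vertices of a simplex. Thus $H_j(\hC(X))=\widetilde H_{j-1}(X)$, and $\hC(X*Y)=\hC(X)\otimes\hC(Y)$ for joins.

\begin{Lem}\label{lem:sep}
Let $\Omega$ be a polygonal disc with $n$ particles of positive weights, and let $D$ be a set of at least two of its sides. Let $X(\Omega,D)$ be the simplicial complex of those decompositions in which every arc separates some two sides belonging to $D$. Then $\hC(X(\Omega,D))\ge n-1$.
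\end{Lem}

\begin{proof}
{\it Step 1.} Let $D=\{w,w'\}$. Suppose the two boundary paths from $w$ to $w'$ contain $u$ and $v$ other sides. For a set $I$ of particles, let $a(I)$ be its total weight. A vertex of $X(\Omega,D)$ is given by the set $I$ of particles on the same side of the arc as $w$, and by the numbers $l,l'$ of sides of the two paths that lie there. The conditions on these data are
$$0\le l\le u,\qquad 0\le l'\le v,\qquad l+l'=2a(I),$$
together with $I$ being non-empty and proper. The simplices are the chains for the componentwise order.

We use the following theorem of Bj\"orner and Welker \cite[Theorem~1]{BW}. Let $P,P'$ be homotopically Cohen--Macaulay posets, and let $g\colon P'\to\mathbb N$ be strictly increasing, with values among the ranks of $P$. Then $\{(x,y)\in P\times P'\mid\operatorname{rk}x=g(y)\}$ is homotopically Cohen--Macaulay, of the same length as $P'$.

Take for $P$ the product of the chains $[0,u]$ and $[0,v]$, for $P'$ the Boolean lattice of sets of particles, and $g(I)=2a(I)$. The resulting poset is bounded and has length $n$, and $X(\Omega,D)$ is the order complex of its proper part. So $X(\Omega,D)$ is a wedge of $(n-2)$-spheres up to homotopy.

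{\it Step 2.} In general we use induction on $n$. Choose distinct $w,w'\in D$. An arc that does not separate $w$ from $w'$ cuts off a disc containing neither. For a given simplex, let $W_1,\dots,W_t$ be the maximal such discs and let $\Omega_0$ be the rest of $\Omega$. Let $n_1,\dots,n_t$ and $n_0\ge1$ be their numbers of particles.

Filter $\hC(X(\Omega,D))$ by $n_0$. This number increases when the arc bounding some $W_i$ is deleted, and is unchanged by the other deletions. The quotients are direct sums of complexes
$$\hC\bigl(X(\Omega_0,\{w,w'\})\bigr)\otimes\bigotimes_{i=1}^t\hC\bigl(X(W_i,D_i)\bigr)[1].$$
Here $D_i$ consists of the arc bounding $W_i$ and the sides of $D$ in $W_i$, so $|D_i|\ge2$. By Step~1 and induction, each summand is $\ge(n_0-1)+n_1+\dots+n_t=n-1$.
\end{proof}

Let $\PP(\Sigma)$ be the poset of decompositions of $\Sigma$ all of whose regions are discs.

\begin{Def}\label{def:family}
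Let $\Sigma$ be a polygonal surface, possibly disconnected. A \emph{marked family} is a set $\Q$ of decompositions of $\Sigma$, in each of which some regions are declared \emph{marked}, with the following properties.

(i) Every component of $\Sigma$ contains a marked region. Unmarked regions are discs and contain no pinned particle.

(ii) The elements of $\Q$ above $\sigma\in\Q$ are exactly those obtained by contracting a forest in the dual graph that has at most one marked vertex in each tree. A region of the result is marked if and only if it contains a marked region of $\sigma$.

(iii) For $\sigma\in\Q$, let $\mu=\mu(\sigma)$ be obtained by deleting all arcs that have unmarked regions on both sides, and keeping the marks. Let $W$ be the union of the unmarked regions of $\mu$. Then every refinement of $\mu$ by an element of $\PP(W)$ belongs to $\Q$, with the same marked regions.

We write $\Q_\mu\cong\PP(W)$ for the set of these refinements, and $m(\mu)$ for the number of particles in the marked regions.
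\end{Def}

The next proposition says that every particle outside the marked regions raises the vanishing range by one.

\begin{Prop}\label{prop:comb}
Let $\Q$ be a marked family on a surface with $n$ particles, let $\Phi$ be a functor from $\Q$ to chain complexes, and let $s\in\ZZ$. Suppose that for every $\mu$ the restriction $\Phi|_{\Q_\mu}$ admits a natural quasi-isomorphism to a constant functor with value $\Phi_\mu\ge m(\mu)+s$. Then $C(\Q;\Phi)\ge n+s$.
\end{Prop}

\begin{proof}
We use induction on $n$.

{\it Step 1.} If $\sigma\in\Q_\mu$ and $\sigma<\tau\in\Q$, then either $\tau\in\Q_\mu$, or $\tau$ has more than $m(\mu)$ particles in its marked regions. Filter $C(\Q;\Phi)$ by $m(\mu(\sigma_0))$. The quotients are quasi-isomorphic to direct sums of complexes $\Phi_\mu\otimes L_\mu$. Here $L_\mu$ is spanned, in degree $j+l$, by the chains
\begin{equation}\label{eq:chain}
\sigma_0<\dots<\sigma_j<\tau_1<\dots<\tau_l,\qquad\sigma_i\in\Q_\mu,\quad\tau_i\in\Q\setminus\Q_\mu,\quad j,l\ge0,
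\end{equation}
and a face containing no $\sigma_i$ counts as zero. It suffices to prove $L_\mu\ge n'$, where $n'=n-m(\mu)<n$ is the number of particles of $W$. We may assume $W\ne\varnothing$.

{\it Step 2.} Let $D$ be the set of sides of $W$ that come from arcs of $\mu$. By (i), it meets every component of $W$. A decomposition $\sigma\in\PP(W)$ defines a partition $\pi(\sigma)$ of $D$, in which two sides are in the same block if they lie on the same region. Filter $L_\mu$ by the number of blocks of $\pi(\sigma_j)$, which the differential cannot decrease. The quotients are direct sums of complexes $L_{\mu,\pi}$, spanned by the chains \eqref{eq:chain} with $\pi(\sigma_j)=\pi$.

Let $J_\pi$ be the poset of non-empty subsets of $D$ that meet each block of $\pi$ at most once. For $\sigma$ with $\pi(\sigma)=\pi$, property (ii) gives a map of posets
$$\{\tau\in\Q\setminus\Q_\mu\mid\tau>\sigma\}\to J_\pi,\qquad\tau\mapsto\{\text{arcs of $D$ absent from }\tau\}.$$
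It has a section, which deletes from $\sigma$ only the given arcs. The section applied to the image of $\tau$ is $\le\tau$, so the map is a homotopy equivalence. Its formula does not involve $\sigma$. We thus obtain a quasi-isomorphism
$$L_{\mu,\pi}\to A_\pi\otimes\hC(J_\pi),$$
where $A_\pi$ is spanned by the chains in $\PP(W)$ whose greatest element has partition $\pi$.

Now $J_\pi$ is the face poset of the join of the blocks of $\pi$, viewed as discrete sets. Hence $\hC(J_\pi)\ge|\pi|$, where $|\pi|$ is the number of blocks, and $\hC(J_\pi)$ is acyclic if some block is a singleton. It remains to prove $A_\pi\ge n'-|\pi|$ when all blocks have at least two elements.

{\it Step 3.} Let $\PP_\pi\subset\PP(W)$ be the set of decompositions with partition $\pi$. In each of them mark the regions that have a side in $D$. This makes $\PP_\pi$ a marked family on $W$. Splitting a chain at its least element with partition $\pi$, we get
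$$A_\pi=C(\PP_\pi;\Psi),\qquad\Psi(\sigma):=\hC\bigl(\{\rho<\sigma\mid\pi(\rho)\ne\pi\}\bigr).$$

Let $\Omega_B$ be the marked region of $\sigma$ corresponding to a block $B$, and let $n_B$ be its number of particles. Given $\rho$ as in the definition of $\Psi(\sigma)$, retain only those new arcs that lie in some $\Omega_B$ and separate two sides of $B$. At least one arc is retained. This defines a map to the face poset of the join of the complexes $X(\Omega_B,B)$. It has a section, which adds only the given arcs to $\sigma$. The section applied to the image of $\rho$ is $\ge\rho$, so the map is a homotopy equivalence. It is natural in $\sigma$ as long as the marked regions stay the same. By Lemma~\ref{lem:sep}, the complex $\hC$ of the join is
$$\ge\sum_B(n_B-1)=\sum_Bn_B-|\pi|.$$
The induction hypothesis therefore applies to $\PP_\pi$ and $\Psi$ with $s=-|\pi|$. It gives $A_\pi\ge n'-|\pi|$.
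\end{proof}

\section{Cycles of saddle connections and the Lefschetz theorem}\label{sec:cycles}

Let $\Sigma$ be connected. For a decomposition $\sigma$, let $b(\sigma)$ be the sum of the first Betti numbers of its regions, and let $c(\sigma)$ be the number of regions that are not discs. Put
$$\nu(\sigma):=(b(\sigma),-c(\sigma)),\qquad\nu(x):=\nu(\sigma(x))\quad\text{for }x\in Z(\Sigma),$$
and order these pairs lexicographically. By \eqref{eq:b1}, $\sigma\le\tau$ implies $\nu(\sigma)\le\nu(\tau)$. Equality holds exactly when the deleted arcs form a forest with at most one non-disc region in each tree. In particular, the sets $\{x\mid\nu(x)\le\nu_0\}$ are open.

Let $Z^\tr(\Sigma)$ be the open set where $\nu=(0,0)$, that is, where all clusters are trees. If $\Sigma$ is not a disc, let $K(\Sigma)$ be the closed set where $\nu=(b_1(\Sigma),-1)$, that is, where some cluster is a deformation retract of $\Sigma$.

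\begin{Prop}\label{prop:K}
Let $\Omega$ be a connected polygonal surface other than a disc, with $n$ particles of positive weights, none pinned. Then $H^i_c(K(\Omega);\ZZ)=0$ for $i>n$. Consequently,
$$C_*\bigl(Z(\Omega),Z(\Omega)\setminus K(\Omega)\bigr)\ge n.$$
\end{Prop}

\begin{proof}
The second assertion follows from the first by duality, since $\dim Z(\Omega)\ge2n$.

{\it Step 1 (collars).} For $x\in K(\Omega)$, take the cluster that is not a tree and remove its hanging trees. The remaining graph $G$ is a spine of $\Omega$. Cutting along $G$ gives one \emph{collar} for each pole: a closed disc with vertical boundary and one pole inside. The flux of $h$ through the boundary of a collar is zero, so the pole is not simple.

Call a point of $G$ a \emph{node} unless it has valence two and the angle on at least one of its two sides is $\pi$. The nodes divide $G$ into \emph{edges}, along which $h$ is monotone. They give the \emph{corners} of the collars. Each collar has a corner, for example where $h$ is maximal on its boundary. At a particle on an open edge, the angle exceeds $\pi$ on exactly one side, and we assign the particle to the collar on that side.

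No horizontal segment in a collar joins two boundary points. Indeed, such a segment would cut off a disc not containing the pole. On that disc $h$ would be harmonic, constant on the segment, and with zero normal derivative on the rest of the boundary. So $h$ would be constant. This argument uses only a primitive of $\operatorname{Re}\omega$ on the disc that is cut off.

{\it Step 2 (strata).} The \emph{type} $\gamma$ of $x$ consists of the isotopy class of $G$ with its nodes, the directions of the edges, the angles at the corners, and the assignment of the particles to nodes and collars. Let $K_\gamma$ be the set of points of type $\gamma$. Put
$$e(\gamma):=\#\{\text{nodes}\}+\#\{\text{particles not at nodes}\}.$$
Every node carries a particle, so $e(\gamma)\le n$.

The graph $G$ is the union of the closed geodesics of the flat metric. Each of them is unique in its homotopy class, so $G$ varies continuously with $x\in K(\Omega)$. By Step~1, two edges cannot merge across a collar. Hence in a limit the type changes only by the shrinking of edges, by the arrival of particles at nodes, or by the meeting of particles from opposite sides of an edge, which creates a node. The number of particles at nodes can only increase. If it stays the same, the number of nodes can only decrease. If both stay the same, so does the type. We obtain a finite filtration of $K(\Omega)$ by closed sets whose successive differences are topological disjoint unions of sets $K_\gamma$. It therefore suffices to prove
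\begin{equation}\label{eq:Kgamma}
H^i_c(K_\gamma)=0\qquad\text{for }i>e(\gamma).
\end{equation}

{\it Step 3 (the space of collars).} Consider one collar of the type $\gamma$, with $k$ corners and $j$ particles. Let $\Col$ be the space of all marked flat collars with these angles, directions of edges, weights and order of pole. Particles may lie on open edges but not at corners. The lengths of the $k$ edges are arbitrary, so $\operatorname{Re}\omega$ need not be exact.

Map the collar conformally onto the closed unit disc, with the pole at $0$ and the first corner at $1$. By reflection, $\omega$ becomes a rational differential. It has poles at $0$ and $\infty$, a zero of order $\theta/\pi-1$ at each corner of angle $\theta$, and zeros at the particles and their mirror images. Conversely, any positions of the corners and particles determine such a differential, real along the circle and with the given directions of edges, uniquely up to a positive factor. The marking is a discrete datum. Hence $\Col$ is a covering space of $\RR^k\times Y^j$, where $Y$ is the closed disc minus its centre and $k$ boundary points.

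Let $R\subset Y$ be the union of the $k$ open radii that lead to the removed boundary points. It is closed in $Y$, and $Y\setminus R$ consists of $k$ copies of $\RR\times[0,\infty)$. This divides $\RR^k\times Y^j$ into contractible locally closed pieces, over each of which the covering is trivial. A piece with a factor $\RR\times[0,\infty)$ has no compactly supported cohomology. The other pieces have dimension $k+j$. Thus $H^i_c(\Col)=0$ for $i>k+j$.

By Step~1, a horizontal ray issuing from an edge never returns to the boundary. In the doubled surface it is therefore neither closed nor recurrent. So all but finitely many of these rays run into the pole, and those from different edges sweep out disjoint unions of half-strips. Given $(\lambda_1,\dots,\lambda_k)\in(0,\infty)^k$, stretch the half-strips based on the $t$-th edge vertically by $\lambda_t$, for each $t$. This defines an action of $(0,\infty)^k$ on $\Col$. It is continuous, because the Beltrami coefficient of the stretching is locally uniformly bounded and depends continuously, in measure, on the data. The action multiplies the $t$-th edge length by $\lambda_t$. Therefore
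$$\Col\approx\Col_1\times(0,\infty)^k,$$
where the second factor records the edge lengths and $\Col_1$ consists of the collars with unit edges. It follows that $H^i_c(\Col_1)=0$ for $i>j$.

{\it Step 4 (gluing).} Let $\widetilde K_\gamma$ be the space of the following data: values of $h$ at the nodes, increasing along the edges, and collars with the resulting edge lengths. It is the product of the spaces $\Col_1$ and an open convex set whose dimension is the number of nodes. So $H^i_c(\widetilde K_\gamma)=0$ for $i>e(\gamma)$.

Gluing the collars identifies $K_\gamma$ with the open subset of $\widetilde K_\gamma$ where no two particles meet from opposite sides of an edge. Divide the closed complement according to which particles meet, from which sides, and in what order along the edges. As in Step~2, this gives a finite filtration. Each piece is homeomorphic to some $K_{\gamma'}$, where $\gamma'$ has additional nodes. Each additional node uses at least two particles, so $e(\gamma')<e(\gamma)$. By induction on $e(\gamma)$, the complement has $H_c^i=0$ for $i\ge e(\gamma)$. The exact sequence
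$$H^{i-1}_c(\widetilde K_\gamma\setminus K_\gamma)\to H^i_c(K_\gamma)\to H^i_c(\widetilde K_\gamma)$$
now gives \eqref{eq:Kgamma}.
\end{proof}

\begin{Prop}\label{prop:tr}
Let $\Sigma$ be connected, with $n$ particles of positive weights, none pinned. Then $C_*(Z(\Sigma),Z^\tr(\Sigma))\ge n$.
\end{Prop}

\begin{proof}
Fix $\nu_0\ne(0,0)$, and put $O:=\{x\mid\nu(x)\le\nu_0\}$ and $K:=\{x\mid\nu(x)=\nu_0\}$. It suffices to prove $C_*(O,O\setminus K)\ge n$.

Let $\Q$ be the set of decompositions with $\nu(\sigma)=\nu_0$, with the non-disc regions marked. It is a marked family. We have $U_\sigma\subset O$ for $\sigma\in\Q$, and $\sigma(x)\in\Q$ for $x\in K$. By Lemma~\ref{lem:cover}, our complex is quasi-isomorphic to $C(\Q;\Phi)$, where $\Phi(\sigma)=C_*(U_\sigma,U_\sigma\setminus K)$.

In the product of Lemma~\ref{lem:glue}, a point of $U_\sigma$ lies in $K$ exactly when its component in $Z(\Omega)$ lies in $K(\Omega)$ for every marked region $\Omega$. The other factors are contractible, by Lemma~\ref{lem:mfd}(B). Projection to the marked factors thus gives a quasi-isomorphism, natural on $\Q_\mu$, from $\Phi(\sigma)$ to the chains of the product of the pairs $(Z(\Omega),Z(\Omega)\setminus K(\Omega))$. By Proposition~\ref{prop:K}, this complex is $\ge m(\mu)$. Now apply Proposition~\ref{prop:comb} with $s=0$.
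\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
Write $Z=Z(a)$, and let $Z^\tr$ be the open subset where all clusters are trees. For $I\subset\{2,\dots,n\}$, let $Z_I$ be the set where $z_i=z_1$ for all $i\in I$. It is a space of the same kind, with $n-|I|$ particles. By Lemma~\ref{lem:mfd}(A) and the Mayer--Vietoris principle, $C_*(Z,N)$ is quasi-isomorphic to the total complex of the complexes $C_*(Z_I)[|I|]$. The same holds on any open subset of $Z$.

{\it Step 1.} We compare $(Z,N)$ with $(Z^\tr,N\cap Z^\tr)$. If $I\ne\varnothing$ or $a_1>0$, Proposition~\ref{prop:tr} gives $C_*(Z_I,Z_I\cap Z^\tr)[|I|]\ge n$. If $a_1=0$, then $Z$ is a bundle with fibre $S$ over $Z(a_2,\dots,a_n)$. A particle of weight zero creates no cycles, so $Z^\tr$ is the preimage of the corresponding subset of the base. Hence $C_*(Z,Z^\tr)\ge n-1$. In all cases, the cone of
$$C_*(Z^\tr,N\cap Z^\tr)\to C_*(Z,N)$$
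is $\ge n-1$.

{\it Step 2.} It remains to show that $C_*(Z^\tr,N\cap Z^\tr)\ge n-1$. Such a bound descends from a regular covering to its base. So we may pass to the covering, with group $\pi_1(S)$, in which $z_1$ is pinned. We keep the same notation.

Mark the region containing $z_1$ in each element of $\Q:=\PP(\bar S)$. This is a marked family. Apply Lemma~\ref{lem:cover} with $O=K=Z_I\cap Z^\tr$, for all $I$. It shows that our complex is quasi-isomorphic to $C(\Q;\Phi)$, where $\Phi(\sigma)=C_*(U_\sigma,U_\sigma\cap N)$.

Let the marked disc of $\sigma$ contain $m$ particles. By Lemmas~\ref{lem:glue} and~\ref{lem:mfd}(B), projection to the marked factor identifies $\Phi(\sigma)$, naturally on $\Q_\mu$, with the chains of $\CC^m/\CC$ relative to the union of the hyperplanes $z_1=z_i$. For $m>1$ this union is a non-empty cone, so the complex is acyclic. For $m=1$ it is $\ZZ$ in degree zero. In both cases it is $\ge m-1$. Proposition~\ref{prop:comb} with $s=-1$ finishes the proof.
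\end{proof}

\begin{Cor}\label{cor:L}
Theorem~\ref{thm:L} remains true if $N$ is enlarged by any collection of the sets $\{z_i=z_j\}$, $2\le i<j\le n$.
\end{Cor}

\begin{proof}
Use induction on $n$, and add these sets one at a time. Adding $Z'=\{z_i=z_j\}$ to the union $N'$ obtained so far replaces $C_*(Z,N')$ by the cone of $C_*(Z',Z'\cap N')\to C_*(Z,N')$. The first pair is of the same kind with $n-1$ particles, so its complex is $\ge n-2$.
\end{proof}

\section{Homology of the manifold $\MM$}\label{sec:betti}

From now on homology has rational coefficients. A harmonic function as in Definition~\ref{def:B} is determined up to a constant by its residues. These may be any real numbers with sum zero and the prescribed signs. So $\B$ is the product of Teichm\"uller space and an open convex set. It is a contractible manifold of dimension $3q$, and we identify the universal curve over it with $\B\times S$.

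\begin{Prop}\label{prop:cells}
There is a homotopy equivalence $F\sim\B^\circ$, compatible with mapping classes. The manifold $\B^\circ$ is stratified by open cells, one for each isotopy class of Morse functions. A cell whose functions have $s$ distinct saddle values has dimension $2q+s$.
\end{Prop}

\begin{proof}
We recall the results of \cite[\S\S2--4]{K1}. Normalize the extreme and boundary values of Morse functions to $\pm1$. A framed Morse function is a pair $(f,\alpha)$, where $\alpha$ is a closed $1$-form on the complement of the extrema, standard near the critical points, with $df\wedge\alpha>0$ away from them. Let $\MM$ be the space of these pairs modulo diffeomorphisms isotopic to the identity relative to the extrema. Since the number $p+r=q+\chi(M)$ of fixed points exceeds $\chi(M)$, the natural maps give $F\sim\MM$.

Let $G_f$ be the union of the components of level sets that contain saddles. The saddle values and the class of $\alpha$ in $H^1(S,\{\text{saddles}\};\RR)$ are local coordinates on $\MM$. The stratum of $f$ is the quotient of an open convex set of dimension $2q+s$ by a group $\widetilde\Gamma_f$. The convex set consists of saddle values ordered as those of $f$ and of classes positive on the edges of $G_f$. The group $\widetilde\Gamma_f$ is the group of components of the group of isotopically trivial diffeomorphisms that preserve $f$.

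The form $d(\operatorname{artanh}f)+i\alpha$ defines a flat structure on $S$, with cone angle $4\pi$ at the saddles and half-infinite cylinders at the ends. This gives a map $\MM\to\B^\circ$. The data just listed are exactly the data for gluing a surface of $\B^\circ$ from its horizontal cylinders. After reparametrizing the saddle values, they are its period coordinates. So the map is a homeomorphism.

Finally, $\widetilde\Gamma_f$ is trivial in our situation. Every component of $G_f$ has negative Euler characteristic, so the cores of the cylinders of $S\setminus G_f$ are pairwise non-isotopic. An element of $\widetilde\Gamma_f$ therefore preserves each cylinder and each component of $G_f$. On each component it induces a homotopically trivial automorphism of a ribbon graph, which is the identity. It is thus a product of twists in the finite cylinders, and such a product is isotopically trivial only if all exponents vanish.
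\end{proof}

For $k\ge0$, let $X_k\subset\B\times S^k$ be the set of $(h;y_1,\dots,y_k)$ such that the divisor of zeros of $\omega$ is at least $2y_1+\dots+2y_k$. It is empty if $2k>q$. Otherwise it is the quotient of $Z(2,\dots,2,1,\dots,1)$ by the permutations of the particles of weight one. It is therefore an oriented rational homology manifold of dimension $3q-2k$. The symmetric group permutes the $y_i$ and preserves the orientation. The superscript $\sgn$ denotes the isotypic component of the sign representation.

\begin{Prop}\label{prop:Xk}
The map $H_j(X_k)^\sgn\to H_j(S^k)^\sgn$ is an isomorphism for $j\le q-k-2$ and is surjective for $j=q-k-1$.
\end{Prop}

\begin{proof}
In each space below, let $\Delta$ be the set where two of the points $y_i$ coincide. Every point of $\Delta$ in $X_k$ or $S^k$ is fixed by a transposition, so $H_*(\Delta)^\sgn=0$. It suffices to prove that the cone $T_k$ of $C_*(X_k,\Delta)\to C_*(S^k,\Delta)$ satisfies $T_k\ge q-k$. We use induction on $k$. The complex $T_0$ is acyclic because $\B$ is contractible.

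Let $X'_k\subset\B\times S^k$ be the set where the divisor is at least $2y_1+\dots+2y_{k-1}+y_k$. Factor the map as
$$(X_k,\Delta)\to(X_k',\Delta)\to(X_{k-1}\times S,\Delta)\to(S^k,\Delta).$$

The cone of the first arrow is $C_*(X'_k,\Delta\cup X_k)$. If $X_k'$ is non-empty, label the $q-2k+1$ remaining zeros. We get a space $Z(a)$ with $q-k+1$ particles. In it, $\Delta\cup X_k$ becomes the set where $y_k$ meets any other particle or two of the $y_i$ meet. Apply Corollary~\ref{cor:L}, with $y_k$ in the role of $z_1$, and take coinvariants under relabelling. This shows that the cone is $\ge q-k$.

The same argument, with $y_k$ of weight zero, shows that the cone of the second arrow is $\ge q-k+1$.

For the third arrow, note that $C_*(X_{k-1}\times S,\Delta)$ is the cone of the map
$$\bigoplus_{i<k}C_*(X_{k-1},\Delta)\to C_*(X_{k-1},\Delta)\otimes C_*(S)$$
given by the sections $y_k=y_i$. There is a compatible description of $C_*(S^k,\Delta)$. So the cone of the third arrow is built from $T_{k-1}\otimes C_*(S)$ and copies of $T_{k-1}[1]$, and it is $\ge q-k+1$.
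\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:cells}, we may replace $F$ by $\B^\circ$.

{\it Step 1 (resolution of the discriminant).} The projection $X_k\to\B$ is proper with finite fibres. Let $\mathcal A^k$ be the sign component of the direct image of the constant sheaf $\QQ$. Then $\mathcal A^k=\Lambda^k\mathcal A^1$, and the stalk of $\mathcal A^1$ is the space of functions on the set of multiple zeros of $\omega$. Exterior multiplication by the constant function $1$ makes $\mathcal A^0\to\mathcal A^1\to\cdots$ a complex. It is exact over $\B\setminus\B^\circ$ and reduces to $\QQ$ over $\B^\circ$.

Take compactly supported cohomology, and apply Poincar\'e duality on $\B^\circ$ and on each $X_k$. We obtain a spectral sequence, equivariant under mapping classes,
$$E^1_{k,j}=H_{j-k}(X_k)^\sgn\ \Longrightarrow\ H_j(\B^\circ),\qquad d^t\colon E^t_{k,j}\to E^t_{k+t,j-1}.$$
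Here $j$ is the total degree.

By the K\"unneth formula, $H_*(S^k)^\sgn$ consists of $\Sym^kH$ in degree $k$ and, for $k\ge1$, of $\Sym^{k-1}H$ in degree $k-1$. Proposition~\ref{prop:Xk} therefore gives, for $j\le q-2$,
\begin{equation}\label{eq:E1}
E^1_{k,j}\cong\begin{cases}\Sym^{\lfloor j/2\rfloor}H,&k=\lceil j/2\rceil,\\0,&\text{otherwise.}\end{cases}
\end{equation}
A differential lowers $j$ and raises $k$. So all differentials starting in total degree $\le q-2$ vanish. We still have to exclude differentials from degree $q-1$ to degree $q-2$.

{\it Step 2 (adding a maximum).} Let $S^+\supset S$ be obtained by attaching a pair of pants at one sink, both new ends being sinks. Then $-\chi(S^+)=q+1$, and $H\to H_1(S^+)$ is injective. Let $\B^+$ and ${}^+\!E$ be the corresponding space and spectral sequence.

Let $O\subset\B^+$ be the open set where the attaching circle is homotopic to a regular level circle. For a point of $O$, the pants above this circle contain exactly one zero, which is simple. Replacing the pants by a half-infinite cylinder defines a bundle $O\to\B$ with fibre $\RR^3$. The fibre coordinates are the height and twist of the cylinder and the ratio of the two new residues. The complex $\mathcal A^\bullet$ on $O$ is pulled back from $\B$.

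Extension by zero from $O$ therefore gives a morphism of spectral sequences $E\to{}^+\!E$. On the first page it is compatible with the injections $H_*(S^k)^\sgn\to H_*((S^+)^k)^\sgn$. By \eqref{eq:E1}, it is injective on $E^1_{k,q-2}$. By Step~1 for $S^+$, no non-zero element of ${}^+\!E^1_{k,q-2}$ is ever a boundary. Hence the same is true in $E$. Thus $E^1=E^\infty$ in total degrees $\le q-2$, and \eqref{eq:E1} proves~(A).

{\it Step 3 (the top degree).} All cells of Proposition~\ref{prop:cells} have dimension at least $2q+1$. So $H_j(\B^\circ)=H_c^{3q-j}(\B^\circ)$ vanishes for $j\ge q$, which proves~(C). Restriction to the closed union of the cells of dimension $2q+1$ gives an injection
\begin{equation}\label{eq:top}
H_{q-1}(\B^\circ)\hookrightarrow\bigoplus_{\text{cells with }s=1}\QQ.
\end{equation}

We show that $H_{q-1}(\B^\circ)\ne0$. Let $k=\lceil(q-1)/2\rceil$. By Proposition~\ref{prop:Xk}, some $\xi\in E^1_{k,q-1}$ has non-zero image in $H_{q-1-k}(S^k)^\sgn$. By Step~2, all differentials vanish on $\xi$. Its image in ${}^+\!E^1_{k,q-1}$ is non-zero, and this group equals ${}^+\!E^\infty_{k,q-1}$ by Step~2 applied to $S^+$. So $\xi$ is never a boundary.

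A non-zero class has finite non-empty support in \eqref{eq:top}. If $s=1$, the ribbon graph $G_f$ is a spine of $S$, so the corresponding cell has finite stabilizer in the pure mapping class group of $S$. For $q\ge2$ this group is infinite. Our class therefore has infinitely many translates with pairwise disjoint supports. They are linearly independent, which proves~(B).
\end{proof}

\end{document}
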